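\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\mco}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\TT}{\mathbb T}
\newcommand{\fullT}{\widetilde{\mathbb T}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\bos}[1]{\boldsymbol{#1}}
\newcommand{\pos}[1]{[\![#1]\!]}
\newcommand{\st}{\mathrm{st}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\phuni}{{\varphi\text{-}\mathrm{uni}}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\fitt}{Fitt}
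\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\image}{Image}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\trace}{Tr}

\begin{document}

\title{Congruence ideals of Hecke algebras, by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Khare and Manning factor the congruence ideal, and the Fitting ideal of the cotangent module, of a Hecke algebra of squarefree level into a Bloch--Kato term and explicit local terms. We give a short proof of their theorem, under the same hypotheses, that uses neither congruence modules in higher codimension nor patched deformation rings. Apart from the determinant condition, the local deformation conditions are given by quadratic forms. Dividing the coordinates of the relevant point by their greatest common divisor moves it to the complete intersection locus, and the Wiles defect is read off from the last degree in a free resolution.
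\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wiles' proof of the modularity of semistable elliptic curves \cite{Wiles} compares two measures of the congruences satisfied by a newform. Both make sense for any algebra $A$ over a discrete valuation ring $\mco$ with an augmentation $\lambda\colon A\to\mco$. Writing $\fp$ for the kernel of $\lambda$ and $A[\fp]$ for the annihilator of $\fp$, they are the \emph{congruence ideal} and the \emph{cotangent module}
\[
\eta_\lambda(A)=\lambda(A[\fp])\quad\text{and}\quad \Phi_\lambda(A)=\fp/\fp^2\,.
\]
When $\Phi_\lambda(A)$ has finite length, the \emph{Wiles defect} is
\[
\delta_\lambda(A)=\length_\mco\Phi_\lambda(A)-\length_\mco(\mco/\eta_\lambda(A))\,.
\]
It vanishes for the Hecke algebras that Wiles used, which are complete intersections. Those of squarefree level, on modular and Shimura curves, need not be.

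\subsubsection*{The factorization formula}
Let $f$ be a newform of weight two and squarefree level $N$. Iyengar, Khare and Manning \cite[Theorem~6.3]{IKM} determine both invariants at $f$, for the anemic and for the full Hecke algebra. Each length is that of the Bloch--Kato Selmer group of the adjoint of $f$, plus an explicit term for each prime $q\mid N$. This is the principal new theorem of their paper, which also surveys their other work. We restate it as Theorem~\ref{th:main} and give a simpler proof.

\subsubsection*{Rescaling}
Suppose an ideal of height $e$ is generated by quadratic forms, and its quotient ring has a free resolution of length $e$ whose last term is generated in degree $s$. Multiplying a zero of the ideal by a scalar $\pi$ multiplies the Jacobian minors of size $e$ by $\pi^e$. It multiplies the contribution to the congruence ideal by $\pi^{s-e}$. The defect therefore grows by $(2e-s)\ord\pi$.

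The three local conditions in the theorem are of this kind, once the determinant condition is counted among the global equations. The pairs $(e,s)$ are $(3,4)$, $(3,5)$ and $(4,6)$. The point given by $f$ is $\varpi^{n_q}$ times a primitive point, where $\varpi$ is a uniformizer, and at the primitive point the ideal is a complete intersection. So the local defects are $2n_q$, $n_q$ and $2n_q$. What remains is to compute the cotangent module, and this comes down to the minors of one $3\times3$ matrix.

\subsubsection*{Relation to earlier work}
That the Wiles defect is a sum of local terms was discovered by B\"ockle, Khare and Manning \cite{BKM1,BKM2}. The proof in \cite{IKM} uses the congruence modules in higher codimension of \cite{IKM1}, including a structure theorem for an Ext algebra, invariance of domain, and a deformation theorem. It obtains the local terms from a linkage formula proved by Auslander duality, a computation with generic determinantal rings (since extended by Khan and Maithani \cite{KM}), and the structure theory of the local rings in \cite{BKM1,BKM2}. It then patches two families of rings compatibly, and compares them using Andr\'e--Quillen cohomology.

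No result of those papers is used below. Our global inputs are the original theorem of Wiles and Taylor--Wiles, and the standard presentation of a global deformation ring over the local ones. The three local conditions are treated together, with no cases according to $q$ modulo $p$ or to the residual representation. Further debts are recorded in the Notes.

\subsubsection*{Leitfaden}
Section~\ref{se:algebra} contains the commutative algebra: a product formula and the rescaling formula. Section~\ref{se:local} applies the latter to the local conditions. Section~\ref{se:global} states and proves the theorem.

\section{Congruence ideals and free resolutions}
\label{se:algebra}

Throughout, $\mco$ is a complete discrete valuation ring with uniformizer $\varpi$, valuation $\ord$, residue field $k$ and fraction field $E$.

Fix $\bos c\in\mco^d$. Let $P$ be $\mco[x_1,\dots,x_d]$, or its localization or completion at $(\varpi,\bos x-\bos c)$. Let $\lambda\colon P\to\mco$ be evaluation at $\bos c$, and $\fa$ its kernel. The module $\Omega=\fa/\fa^2$ is free on $dx_1,\dots,dx_d$, and $dh\in\Omega$ denotes the differential of $h\in P$ at $\bos c$. The Koszul complex $K$ on $\bos x-\bos c$ resolves $\mco$, and $K\otimes_P\mco$ is the exterior algebra $\wedge\Omega$ with zero differential. For an ideal $I\subseteq\fa$ set
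\[
\Lambda_i(I)=\image\big(\Tor_i^P(P/I,\mco)\longrightarrow\Tor_i^P(\mco,\mco)=\wedge^i\Omega\big)\,.
\]
Concretely, take a free resolution $F$ of $P/I$ and a chain map $u\colon F\to K$ lifting $P/I\to\mco$. Then $\Lambda_i(I)$ is the image under $u$ of the $i$-cycles of $F\otimes_P\mco$. In particular it is unchanged by localizing or completing $P$, or by adjoining variables. Products of these submodules are taken in $\wedge\Omega$.

\begin{lemma}
\label{le:ends}
Set $A=P/I$. Then $\Lambda_1(I)=\{dh\mid h\in I\}$ and $\Phi_\lambda(A)=\Omega/\Lambda_1(I)$. Moreover
\[
\Lambda_1(I)^d=\fitt_\mco\Phi_\lambda(A)\cdot\wedge^d\Omega
\quad\text{and}\quad
\Lambda_d(I)=\eta_\lambda(A)\cdot\wedge^d\Omega\,.
\]
\end{lemma}

\begin{proof}
On $\Tor_1$ the map is $I/\fa I\to\fa/\fa^2$, which gives the claims about $\Lambda_1$. Resolving the second argument by $K$ shows that $\Tor^P_d(M,\mco)\cong M[\fa]$, naturally in $M$. So on $\Tor_d$ the map is $\lambda\colon A[\fa]\to\mco$.
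\end{proof}

\subsection*{Products}
We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form; see \cite[\S1.4]{BH}. A complex $0\to F_e\to\dots\to F_0\to0$ of finite free modules over a noetherian ring has no homology in positive degrees, provided this is so after localizing at each prime of depth less than $e$.

\begin{lemma}
\label{le:product}
Suppose $P$ is local. Let $I_1,\dots,I_l\subseteq\fa$ be ideals such that $P/I_j$ has projective dimension at most $e_j$. If $I=\sum I_j$ has height at least $e=\sum e_j$, then $P/I$ has projective dimension at most $e$, and
\[
\Lambda_e(I)=\Lambda_{e_1}(I_1)\cdots\Lambda_{e_l}(I_l)\,.
\]
In particular, $\Lambda_e(I)=\Lambda_1(I)^e$ if $I$ has height $e$ and is generated by $e$ elements.
\end{lemma}

\begin{proof}
Let $F^j$ be a finite free resolution of $P/I_j$ of length at most $e_j$, and set $F=\bigotimes_jF^j$. Then $\hh_0(F)=P/I$. As $P$ is regular, a prime of depth less than $e$ has height less than $e$, so it fails to contain some $I_j$. At that prime $F^j$ is contractible, and hence so is $F$. By the acyclicity lemma, $F$ resolves $P/I$.

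Since $K$ is a differential graded algebra, the product of comparison maps $F^j\to K$ is a comparison map $F\to K$. Let $Z^j$ be the module of $e_j$-cycles of $F^j\otimes\mco$. It is a direct summand of $F^j_{e_j}\otimes\mco$, the quotient being torsion-free. An element of $F_e\otimes\mco=\bigotimes_j(F^j_{e_j}\otimes\mco)$ is a cycle exactly when the differential of each factor kills it, so the $e$-cycles are $\bigotimes_jZ^j$. This gives the formula. For the last claim take the $I_j$ principal.
\end{proof}

\subsection*{Rescaling}
The next result produces all the local defects.

\begin{proposition}
\label{pr:rescale}
Let $I$ be an ideal of height $e$ in $P=\mco[\bos x]$, generated by quadratic forms. Suppose $P/I$ has a graded free resolution $F$ of length $e$ with $F_e$ generated in degree $s$. Let $\bos c=\varpi^n\bos c'$ be a zero of $I$, where $n\ge0$ and $\bos c'\in\mco^d$. If $I$ is generated by $e$ elements locally at $(\varpi,\bos x-\bos c')$, then at $\bos c$ one has
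\[
\Lambda_1(I)^e=\varpi^{(2e-s)n}\Lambda_e(I)\,.
\]
\end{proposition}

\begin{proof}
Put $\pi=\varpi^n$. Mark the objects attached to $\bos c'$ with a prime, and identify $\Omega'$ with $\Omega$ using the bases $dx_i$. Lemma~\ref{le:product} gives $\Lambda'_e(I)=\Lambda'_1(I)^e$. The derivatives of a quadratic form are linear, so $\Lambda_1(I)=\pi\Lambda_1'(I)$. It thus suffices to prove
\begin{equation}
\label{eq:rescale}
\pi^e\Lambda_e(I)=\pi^s\Lambda'_e(I)\,.
\end{equation}

Let $\theta$ be the endomorphism $x_i\mapsto\pi x_i$ of $P$. Multiplication by $\pi^j$ in internal degree $j$ is a $\theta$-semilinear chain map $\theta_F\colon F\to F$. Since $\theta(x_i-c_i)=\pi(x_i-c'_i)$, there is also a $\theta$-semilinear chain map $\theta_K\colon K\to K'$ that multiplies the standard basis of $K_i$ by $\pi^i$. The maps $\theta_Ku$ and $u'\theta_F$ from $F$ to $K'$ both lift evaluation at $\bos c$, so they are homotopic. Hence, for each $e$-cycle $z$ of $F\otimes_\lambda\mco$,
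\[
\pi^eu(z)=\pi^su'(z)\quad\text{in }\wedge^e\Omega\,.
\]
Here the fibers of $F_e$ at $\bos c$ and $\bos c'$ are identified using a homogeneous basis. The cycles at the two points are the same, because each row of the matrix of $F_e\to F_{e-1}$ consists of forms of a single degree. This proves \eqref{eq:rescale}.
\end{proof}

\subsubsection*{Notes}
For $e=d$ the last part of Lemma~\ref{le:product} is the classical equality $\eta_\lambda=\fitt\Phi_\lambda$ for complete intersections. Its proof by comparing Koszul complexes goes back to Tate; see \cite{dSRS}, and \cite[\S2.3]{BH} for the related theorem of Wiebe. The lemma takes the place of the additivity of defects in \cite{BKM2} and of the deformation theorem in \cite{IKM1,IKM}.

\section{Local deformation rings}
\label{se:local}

\subsection*{Three ideals of quadrics}
Consider matrices of indeterminates
\[
X=\begin{bmatrix}\alpha&\beta\\ \gamma&-\alpha\end{bmatrix}
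\quad\text{and}\quad
Y=\begin{bmatrix}x_1&x_2\\ y_1&y_2\end{bmatrix}
\]
and one more indeterminate $w$. With a matrix standing for its entries, set
\begin{align*}
I^{\uni}&=(\det X,\ XY)\subset\mco[X,Y]\,,\\
I^{\st}&=(\det X,\ XY,\ \det Y)\subset\mco[X,Y]\,,\\
I^{\phuni}&=(\det X,\ XY,\ \det Y,\ wX)\subset\mco[X,Y,w]\,.
\end{align*}
We denote the quotient rings by $A^{\uni}$, $A^{\st}$ and $A^{\phuni}$. For the first two, $w$ is to be read as $0$. Let $\lambda$ be evaluation at a point
\begin{equation}
\label{eq:point}
X=\begin{bmatrix}0&t\\0&0\end{bmatrix},\quad
Y=\begin{bmatrix}a&b\\0&0\end{bmatrix},\quad w=0\,,
\end{equation}
where $a,b,t\in\mco$ and $at\neq0$. Set $m=\ord t$ and $n=\min\{\ord a,\ord b,\ord t\}$.

\begin{proposition}
\label{pr:local}
Let $I$ be one of the three ideals and $A$ its quotient ring. Define $e,s,\delta,l$ by the table
\[
\begin{array}{l|cccc}
 &e&s&\delta&l\\ \hline
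\st&3&4&2n&3n\\
\uni&3&5&n&m+2n\\
\phuni&4&6&2n&m+3n
\end{array}
\]
so that there are $e+4$ variables in each case.
\begin{enumerate}[\quad\rm(1)]
\item The ideal $I$ has height $e$, and $A$ has a graded free resolution of length $e$ whose last term is generated in degree $s$.
\item At the point \eqref{eq:point} one has $\Lambda_1(I)^e=\varpi^\delta\Lambda_e(I)$.
\item The module $\Lambda_1(I)$ has rank $e$. The module $\Phi_\lambda(A)$ has rank $4$, and its torsion submodule $\Theta$ has length $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over a field, the zeros of $I$ with $X\neq0$ are those where $X$ is nilpotent, the columns of $Y$ lie in its kernel, and $w=0$. They form a set of dimension $4$. The zeros with $X=0$ form a set of dimension at most $4$. So $I$ has height $e$.

Set $P=\mco[X,Y]$. The ideal $I^{\st}$ is generated by the maximal minors of the $2\times4$ matrix $[X\mid Y]$, and $I^{\uni}$ by the $4\times4$ Pfaffians of
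\[
\begin{bmatrix}
0&0&\beta&-\alpha&x_1\\
0&0&-\alpha&-\gamma&y_1\\
-\beta&\alpha&0&0&x_2\\
\alpha&\gamma&0&0&y_2\\
-x_1&-y_1&-x_2&-y_2&0
\end{bmatrix}.
\]
Both have grade $3$. So the Eagon--Northcott complex \cite{EN} and the Buchsbaum--Eisenbud complex \cite{BE}, \cite[\S3.4]{BH} resolve $A^{\st}$ and $A^{\uni}$ respectively:
\begin{gather*}
0\to P(-4)^3\to P(-3)^8\to P(-2)^6\to P\,,\\
0\to P(-5)\to P(-3)^5\to P(-2)^5\to P\,.
\end{gather*}

For the third ring let $J=(\alpha,\beta,\gamma)A^{\uni}$. As $A^{\uni}/J=\mco[Y]$ has projective dimension $3$, the module $\Tor^P_i(J,k)$ embeds in $\Tor^P_i(A^{\uni},k)$ for $i\geq3$. So the minimal resolution of $J$ has length at most $3$, and its term in homological degree $3$ is generated in degree $5$. In $A^{\uni}$ one has $(\det Y)X=XY\adj Y=0$. Thus each multiple of $\det Y$ has the form $h(Y)\det Y$, and this lies in $J$ only if $h=0$. Hence $J$ embeds in $A^{\st}$, and there is an exact sequence
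\[
0\longrightarrow J[w](-1)\xrightarrow{\ w\ }A^{\st}[w]\longrightarrow A^{\phuni}\longrightarrow0\,.
\]
The mapping cone is a resolution of length $4$ with last term generated in degree $6$.

(2) Since $\delta=(2e-s)n$, we need only check the last hypothesis of Proposition~\ref{pr:rescale}. Divide the point \eqref{eq:point} by $\varpi^n$ and localize there. One of $\beta,x_1,x_2$ becomes a unit.

If $\beta$ is a unit, the equations $\det X=0$ and $\alpha x_i+\beta y_i=0$, for $i=1,2$, say that the second row of $X$ is a multiple of the first, that the first row of $XY$ is zero, and that the second row of $Y$ is a multiple of the first. They imply $XY=0$ and $\det Y=0$. So these three elements generate both $I^{\uni}$ and $I^{\st}$, and with $w$ they generate $I^{\phuni}$.

Otherwise we may assume $x_1$ is a unit, as exchanging the columns of $Y$ preserves the ideals. Let $h_1,h_2$ be the entries of the first column of $XY$, and put $v=y_1/x_1$. Modulo $h_1,h_2$ one has $\alpha=-\beta v$ and $\gamma=-\beta v^2$. Then $\det X=0$, and the second column of $XY$ is $x_1^{-1}\beta\det Y\cdot(1,v)^{\mathsf T}$. So locally
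\[
I^{\uni}=(h_1,h_2,\beta\det Y),\quad I^{\st}=(h_1,h_2,\det Y),\quad I^{\phuni}=(h_1,h_2,\det Y,\beta w)\,.
\]

(3) The differentials of the generators of $I^{\uni}$ are
\[
t\,d\gamma,\quad a\,d\gamma,\quad b\,d\gamma,\quad a\,d\alpha+t\,dy_1,\quad b\,d\alpha+t\,dy_2\,.
\]
The generator $\det Y$ adds $a\,dy_2-b\,dy_1$, and $wX$ adds $t\,dw$. Thus $d\gamma$ spans a direct summand $\mco/\varpi^n$ of $\Phi_\lambda(A)$, and $dw$, when present, spans a summand $\mco/\varpi^m$. The relations among $d\alpha,dy_1,dy_2$ are the first two rows of
\[
\begin{bmatrix}a&t&0\\ b&0&t\\ 0&-b&a\end{bmatrix}
\]
for $I^{\uni}$, and all three rows otherwise. In both cases the rank is $2$. The $2\times2$ minors generate $t(a,b,t)=(\varpi^{m+n})$ in the first case and $(a,b,t)^2=(\varpi^{2n})$ in the second. Adding up gives the claim.
\end{proof}

\subsection*{Derivations}
The determinant condition will be the vanishing of
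\[
\Delta=\det(1+w+Y)-(1+a)\,.
\]
For an $\mco$-module $M$, we view $\operatorname{Hom}_\mco(\Phi_\lambda(A),M)$ as the module of derivations $A\to M$ at $\lambda$. The three ideals and $\Delta$ are invariant under simultaneous conjugation of $X$ and $Y$. So each $Z\in\mathfrak{sl}_2(\mco)\otimes M$ gives a derivation $\partial_Z$ that kills $\Delta$, with
\[
\partial_ZX=[Z,\lambda(X)]\,,\quad\partial_ZY=[Z,\lambda(Y)]\,,\quad\partial_Zw=0\,.
\]
From now on $E$ is a finite extension of $\QQ_p$, with $p$ odd.

\begin{lemma}
\label{le:derivations}
A derivation $A\to E/\mco$ kills both $\Delta$ and $\Theta$ if and only if it equals $\partial_Z$ for some $Z\in\mathfrak{sl}_2(\mco)\otimes E/\mco$.
\end{lemma}

\begin{proof}
As $\Phi_\lambda(A)/\Theta$ is free, a derivation kills $\Theta$ exactly when it lifts to an $E$-valued one. Each $\partial_Z$ lifts, because $Z$ does.

The $E$-valued derivations form a space of dimension $4$. Since $at\ne0$, only scalars commute with both $\lambda(X)$ and $\lambda(Y)$, so the $\partial_Z$ with $Z\in\mathfrak{sl}_2(E)$ form a subspace of dimension $3$. The relations in the proof of Proposition~\ref{pr:local}(3) do not involve $dx_1$, so $\partial/\partial x_1$ is an $\mco$-valued derivation of $A$. It sends $\Delta$ to $1$. Hence every $E$-valued derivation has the form $\partial_Z+c\,\partial/\partial x_1$. If its reduction modulo $\mco$ kills $\Delta$, then $c\in\mco$, and the second term reduces to zero.
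\end{proof}

\subsection*{The deformation rings}
Let $q\neq p$ be a prime and $G_q$ the absolute Galois group of $\QQ_q$. Choose a lift $\sigma$ of arithmetic Frobenius, and an element $\tau$ of inertia that generates its maximal pro-$p$ quotient. Let $\epsilon$ be the $p$-adic cyclotomic character. Fix a ramified representation
\begin{equation}
\label{eq:steinberg}
\rho_0=\begin{bmatrix}\epsilon\chi&*\\0&\chi\end{bmatrix}\colon G_q\longrightarrow\GL_2(\mco)
\end{equation}
with $\chi$ unramified and $\chi^2=1$. Let $\rho\colon G_q\to\GL_2(R_q^\square)$ be the universal lift with determinant $\epsilon$ of $\rho_0\bmod\varpi$. Put
\[
X=\rho(\tau)-1\quad\text{and}\quad Y=\chi(\sigma)\rho(\sigma)-1-w\,.
\]
Define $R_q^{\st}$ and $R_q^{\uni}$ as the quotients of $R^\square_q$, and $R_q^{\phuni}$ as the quotient of $R_q^\square\pos w$, by $\trace X$ and the generators of the corresponding ideal.

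The representation $\rho_0$, with $w=0$, gives a point \eqref{eq:point} with $a=q-1$. Here $n$ is the largest integer such that $\rho_0$ is scalar modulo $\varpi^n$, and $m$ is the same invariant of the restriction of $\rho_0$ to inertia.

\begin{lemma}
\label{le:local-ring}
Each of the three rings is the completion of the corresponding $A/(\Delta)$ at the maximal ideal containing $\ker\lambda$.
\end{lemma}

\begin{proof}
Inertia acts on any lift through a pro-$p$ group. So a lift is a pair of matrices $\rho(\sigma),\rho(\tau)$, with the prescribed reductions and with determinants $q$ and $1$, such that $\rho(\sigma)\rho(\tau)\rho(\sigma)^{-1}=\rho(\tau)^q$. We must check that these equations hold in $A/(\Delta)$.

Put $B=1+w+Y$. In $A/(\Delta)$ one has $\det B=q$, $\det(1+X)=1$, $X^2=0$ and $XB=X$. Taking adjugates in the last equation, and using $\adj X=-X$, gives $(\adj B)X=X$, so that $BX=qX$. Therefore $B(1+X)B^{-1}=1+qX=(1+X)^q$.
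\end{proof}

\subsubsection*{Notes}
These deformation conditions are the ones studied in \cite{BKM2,IKM}. Explicit equations for such rings appear in \cite{Shotton,BKM2}, and the description of the Steinberg ring by a $2\times4$ matrix is used in \cite[\S5]{IKM}. Keeping $\Delta$ apart is what makes the remaining equations homogeneous and independent of $q$.

\section{Factorization formulas for Hecke algebras}
\label{se:global}

Let $f\in S_2(\Gamma_0(N))$ be a newform of squarefree level. Partition the primes dividing $N$ into sets $\fD$ and $\Sigma$, with $\fD$ of even cardinality, possibly empty. Let $p\nmid2N$ be a prime, and $E$ a sufficiently large finite extension of $\QQ_p$ containing the coefficients of $f$. Let $\rho_f\colon G_\QQ\to\GL_2(\mco)$ be the associated representation, with determinant $\epsilon$. We assume its reduction $\rhobar$ is absolutely irreducible.

For $q\mid N$ the restriction $\rho_f|_{G_q}$ is ramified and, in a suitable basis of $\mco^2$, has the form \eqref{eq:steinberg} with $\chi(\sigma)=a_q(f)$. Write $m_q$ and $n_q$ for its invariants $m$ and $n$.

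Let $X^D_\Sigma$ be the Shimura curve of the quaternion algebra $D$ over $\QQ$ ramified at $\fD$, with $\Gamma_0(q)$ level at each $q\in\Sigma$ and maximal level elsewhere. For $\fD=\varnothing$ it is $X_0(N)$. The anemic Hecke algebra is generated over $\mco$ by the $T_\ell$ for $\ell\nmid Np$. The full one also contains the $U_q$ for $q\mid N$. Let $\fm$ be the maximal ideal of the full algebra attached to $f$. Let $\TT$ and $\fullT$ be the images of the anemic and the full algebra in the endomorphisms of $\hh^1(X^D_\Sigma,\mco)_\fm$. We write $\lambda$ for all the augmentations defined by $f$.

Set $W=\Ad\rho_f\otimes E/\mco$, where $\Ad$ denotes the trace zero endomorphisms. The Bloch--Kato Selmer group $\hh^1_{\mathrm f}(\QQ,W)$ consists of the classes whose restriction at each prime $\ell$ lies in $\hh^1_{\mathrm f}(G_\ell,W)$, the image of $\hh^1_{\mathrm f}(G_\ell,\Ad\rho_f\otimes E)$.

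\begin{theorem}[Iyengar, Khare and Manning]
\label{th:main}
With $\mathfrak s=\fitt_\mco\hh^1_{\mathrm f}(\QQ,W)$ one has
\begin{align*}
\eta_\lambda(\TT)=\eta_\lambda(\fullT)&=\mathfrak s\prod_{q\in\Sigma}(\varpi^{m_q+n_q})\prod_{q\in\fD}(\varpi^{n_q})\,,\\
\fitt_\mco\Phi_\lambda(\TT)&=\mathfrak s\prod_{q\in\Sigma}(\varpi^{m_q+2n_q})\prod_{q\in\fD}(\varpi^{3n_q})\,,\\
\fitt_\mco\Phi_\lambda(\fullT)&=\mathfrak s\prod_{q\in\Sigma}(\varpi^{m_q+3n_q})\prod_{q\in\fD}(\varpi^{3n_q})\,.
\end{align*}
These ideals are nonzero, and so
\[
\delta_\lambda(\TT)=\sum_{q\in\Sigma}n_q+\sum_{q\in\fD}2n_q
\quad\text{and}\quad
\delta_\lambda(\fullT)=\sum_{q\mid N}2n_q\,.
\]
\end{theorem}

We first recall what is needed from the literature, and then present the Hecke algebras in terms of the ideals of Section~\ref{se:local}.

\subsection*{Classical inputs}
Let $R^{\fl}$ be the universal ring for deformations of $\rhobar$ that have determinant $\epsilon$, are unramified outside $Np$, and are flat at $p$. Fix a representative $\rho$ of the universal deformation with $\lambda\circ\rho=\rho_f$. It gives maps $R^\square_q\to R^{\fl}$. The ring $R^{\fl}$ is topologically generated by the $\trace\rho(\Frob_\ell)$ for $\ell\nmid Np$. As $\rhobar$ is modular and semistable, it remains absolutely irreducible over the quadratic subfield of $\QQ(\zeta_p)$; see \cite[Lemma~3.24]{DDT}. In particular $\hh^0(\QQ,\Ad\rhobar(1))=0$. Let $\nu$ be the number of primes dividing $N$.

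\begin{enumerate}[\quad\rm(A)]
\item \emph{Modularity} (\cite{Wiles,TW}; see \cite[Theorem~3.42]{DDT}). Consider the quotient of $R^{\fl}$ over which inertia acts through a conjugate of $\left[\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right]$ at each $q\mid N$ where $\rhobar$ is ramified. It is reduced and finite over $\mco$. Its $\Qpb$-points come from newforms of weight two, trivial character and level prime to $p$.

\item \emph{Presentation} (\cite{Bockle}, \cite[\S4]{Kisin}, \cite[\S4]{KW}). For some $r\ge0$, the ring $R^{\fl}$ is the quotient of
\[
\big(\widehat{\textstyle\bigotimes}_{q\mid N}R^\square_q\big)\pos{z_1,\dots,z_r}
\]
by an ideal generated by $r+3\nu$ elements.

\item \emph{Tangent space} (\cite[\S2.7]{DDT}, \cite[\S2.1]{DFG}). The map $\partial\mapsto[(\partial\rho)\rho_f^{-1}]$ identifies the derivations $R^{\fl}\to E/\mco$ at $\lambda$ with the classes in $\hh^1(\QQ,W)$ that lie in $\hh^1_{\mathrm f}(G_\ell,W)$ for all $\ell\nmid N$.
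\end{enumerate}

In (B) the framing variables have been eliminated, so we recall the count. Over the unrestricted lifting rings at the primes dividing $Np$, obstruction theory and the vanishing of $\hh^0(\QQ,\Ad\rhobar(1))$ give a presentation in which the number of variables minus the number of relations is
\[
(\dim\hh^1-\dim\hh^2)(G_{\QQ,Np})-\sum_{\ell\mid Np}(\dim Z^1-\dim\hh^2)(G_\ell)=2-(3\nu+6)\,,
\]
the coefficients being $\Ad\rhobar$. The flat lifting ring at $p$ with determinant $\epsilon$ is a power series ring in four variables, by Fontaine--Laffaille theory; see \cite[\S3]{Gee}. Counting these among the $z_i$ gives $-3\nu$.

\subsection*{A presentation of the Hecke algebras}
Let $R$ be obtained from $R^{\fl}$ by base change along $R_q^\square\to R_q^{\st}$ for $q\in\fD$ and along $R_q^\square\to R_q^{\uni}$ for $q\in\Sigma$. Define $\Rt$ in the same way, with $R_q^{\phuni}$ in place of $R_q^{\uni}$.

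Let $S$ be either $R$ or $\Rt$. Write $I_q,A_q,\Delta_q,\Theta_q,e_q,\delta_q,l_q$ for the objects of Section~\ref{se:local} attached to its local condition at $q$. By (B) and Lemma~\ref{le:local-ring},
\begin{equation}
\label{eq:presentation}
S=P/I\quad\text{where}\quad I=\sum_{q\mid N}I_qP+(h_1,\dots,h_{r+4\nu})\,.
\end{equation}
Here $P$ is the completed polynomial ring in the $z_i$ and in $e_q+4$ variables for each $q\mid N$. The $h_j$ are the $\nu$ elements $\Delta_q$ together with lifts of the relations in (B). The number of variables is
\begin{equation}
\label{eq:count}
d=\sum_{q\mid N}e_q+(r+4\nu)\,.
\end{equation}

\begin{proposition}
\label{pr:RT}
The rings $R$ and $\Rt$ are finite and flat over $\mco$, and their cotangent modules at $\lambda$ are finite. There are isomorphisms $R\cong\TT$ and $\Rt\cong\fullT$ compatible with $\lambda$.
\end{proposition}

\begin{proof}
A $2\times2$ matrix of square zero over a local ring, if residually nonzero, is conjugate to $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. So $R$ is a quotient of the ring in (A). Hence it is finite over $\mco$, and $R\otimes\Qpb$ is a product of copies of $\Qpb$. The ring $\Rt$ is the local factor at $(\fm_R,w_q:q\in\Sigma)$ of
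\[
R'=R[w_q:q\in\Sigma]/(\det Y_q,\ w_qX_q:q\in\Sigma)\,,
\]
which is finite over $R$ because $\det Y_q$ is monic in $w_q$.

Thus $I$ has height at least $d$ in \eqref{eq:presentation}. By \eqref{eq:count}, Proposition~\ref{pr:local}(1) and Lemma~\ref{le:product}, the projective dimension of $S$ over $P$ is at most $d$. As $\dim P=d+1$, the Auslander--Buchsbaum formula shows that $S$ has positive depth. So it is flat over $\mco$.

It remains to compare generic fibers. Let $\mathcal G$ be the set of newforms $g$ of weight two and trivial character such that $\rhobar_g\cong\rhobar$, the level $N_g$ divides $N$ and is divisible by every prime in $\fD$, and $a_q(g)=a_q(f)$ for all $q\mid N_g$. We claim that $\mathcal G$ is the set of $\Qpb$-points of $R$. By (A) and local-global compatibility \cite{Carayol}, this comes down to two observations on a newform $g$ for which $X_q$ is nilpotent. If $X_q\neq0$, then $q$ exactly divides $N_g$, and the equations at $q$ hold precisely when $a_q(g)=a_q(f)$. If $X_q=0$, then $q\nmid N_g$ and the equations $I^{\uni}$ hold, while $\det Y_q\neq0$ because $|a_q(g)|<q+1$.

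Put $u_q=a_q(f)(1+w_q)$. The fiber of $R'$ over $g\in\mathcal G$ is
\[
B_g=\bigotimes_{q\mid N/N_g}\Qpb[u_q]/(u_q^2-a_q(g)u_q+q)\,,
\]
with $u_q=a_q(g)$ for the other primes in $\Sigma$. In particular $B_f=\Qpb$, so both cotangent modules are finite. Let $u_q$ act as $U_q$ on the span $V_g$ of the forms $g(jz)$, for $j\mid N/N_g$. Then $V_g$ is a $B_g$-module of the same dimension as $B_g$. It is generated by $g(Nz/N_g)$, since $U_q\,g(jz)=g(jz/q)$ when $q\mid j$. So it is faithful.

Consequently $\Rt\otimes\Qpb$ acts faithfully on $V=\bigoplus_{g\in\mathcal G}(V_g)_\fm$. Each summand is nonzero, since $u^2-a_q(g)u+q$ has the residual root $a_q(f)$. So $R\otimes\Qpb$ acts faithfully as well. By flatness, $R$ and $\Rt$ are isomorphic to their images in $\operatorname{End}V$. These images are generated by the $T_\ell$, and by the $T_\ell$ and $U_q$, respectively; for $q\in\fD$ the operator $U_q$ is a scalar on $V$.

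Finally, $V$ is the whole $\fm$-part of the $\fD$-new subspace of $S_2(\Gamma_0(N),\Qpb)$, because the signs $\pm1$ are distinct modulo $p$. By Eichler--Shimura and Jacquet--Langlands, the torsion-free Hecke module $\hh^1(X^D_\Sigma,\mco)_\fm$ becomes $V\oplus V$ over $\Qpb$. So the two images are $\TT$ and $\fullT$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}}
By Proposition~\ref{pr:RT} we may work with $S=R$ or $S=\Rt$, presented as in \eqref{eq:presentation}.

\subsubsection*{The defect}
The module $\Lambda_1(I)$ is the sum of the $\Lambda_1(I_q)$, which have rank $e_q$, and of the $\mco\,dh_j$. Set $\omega=dh_1\wedge\dots\wedge dh_{r+4\nu}$. Using \eqref{eq:count}, Proposition~\ref{pr:local}(2) and Lemma~\ref{le:product}, in that order, one gets
\[
\Lambda_1(I)^d=\omega\prod_{q\mid N}\Lambda_1(I_q)^{e_q}
=\varpi^{\sum\delta_q}\,\omega\prod_{q\mid N}\Lambda_{e_q}(I_q)
=\varpi^{\sum\delta_q}\Lambda_d(I)\,.
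\]
By Lemma~\ref{le:ends} this says
\begin{equation}
\label{eq:defect}
\fitt_\mco\Phi_\lambda(S)=\varpi^{\sum\delta_q}\,\eta_\lambda(S)\,.
\end{equation}

\subsubsection*{The cotangent module}
The finite module $\Phi_\lambda(S)$ is the quotient of the module $\mco^r\oplus\bigoplus_q\Phi_\lambda(A_q)$, of rank $r+4\nu$, by the $r+4\nu$ elements $dh_j$. These elements are therefore independent modulo torsion, and $\bigoplus_q\Theta_q$ embeds in $\Phi_\lambda(S)$.

The dual of the cokernel consists of the derivations $\partial\colon S\to E/\mco$ that kill every $\Theta_q$. As $\Delta_q=0$ in $S$, Lemma~\ref{le:derivations} applies. It shows that $\partial$ kills $\Theta_q$ exactly when $\partial w_q=0$ and $\partial\rho=[Z,\rho_f]$ on $G_q$ for some $Z\in W$. The latter condition says that the cocycle $(\partial\rho)\rho_f^{-1}$ is a coboundary on $G_q$. Conversely, take a derivation of $R^{\fl}$ whose cocycle is a coboundary on each $G_q$, and extend it by $\partial w_q=0$. It kills the local equations, as these are invariant under conjugation, and so it descends to $S$.

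By (C), the dual of the cokernel is thus the group of classes that are trivial at each $q\mid N$ and lie in $\hh^1_{\mathrm f}$ at all other primes. For $q\mid N$, the space $\hh^1_{\mathrm f}(G_q,\Ad\rho_f\otimes E)$ of unramified classes has the same dimension as $\hh^0(G_q,\Ad\rho_f\otimes E)$. The latter is zero, as seen in the proof of Lemma~\ref{le:derivations}. So the group in question is $\hh^1_{\mathrm f}(\QQ,W)$, and Proposition~\ref{pr:local}(3) gives
\begin{equation}
\label{eq:cotangent}
\fitt_\mco\Phi_\lambda(S)=\varpi^{\sum l_q}\,\mathfrak s\neq0\,.
\end{equation}

From \eqref{eq:defect} and \eqref{eq:cotangent} one gets $\eta_\lambda(S)=\varpi^{\sum(l_q-\delta_q)}\mathfrak s$. By the table in Proposition~\ref{pr:local}, the difference $l_q-\delta_q$ is $n_q$ for $q\in\fD$ and $m_q+n_q$ for $q\in\Sigma$, for both $R$ and $\Rt$. The values of $l_q$ and $\delta_q$ in that table give the remaining formulas.\qed

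\subsubsection*{Notes}
Deducing flatness of a global ring from its finiteness and the Cohen--Macaulay property of the local rings is an argument of Khare and Wintenberger \cite[\S4]{KW}; see also \cite[\S5]{Snowden}. The separation of the cotangent module into local torsion and a Bloch--Kato group follows \cite[\S6]{IKM}. Here Lemma~\ref{le:derivations} accomplishes it for both Hecke algebras at once.

\end{document}
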